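\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}{Question}

\begin{document}
\title{On uniqueness of the infinite percolation cluster\\ in groups with a law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every Cayley graph of a one-ended group satisfying a group law has uniqueness threshold $p_u<1$, which answers a question of Benjamini and Schramm for these groups. For non-amenable groups it is enough that two independent random walks satisfy a relation of polynomial length with at least inverse polynomial probability.
\end{abstract}

\section{Introduction}

Let $S$ be a finite symmetric generating set of an infinite group $G$, and let $\Gamma$ be the Cayley graph, with edges $\{g,gs\}$ for $g\in G$ and $s\in S$. We allow $1\in S$. In Bernoulli bond (respectively site) percolation with parameter $p$, each edge (respectively vertex) of $\Gamma$ is open with probability $p$, independently of the others. The components of the open subgraph are called \emph{clusters}. The \emph{uniqueness threshold} is
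\[ p_u(\Gamma):=\inf\{ p \ | \ \text{almost surely there is exactly one infinite cluster}\}. \]
The critical probability $p_c(\Gamma)$ is defined similarly, with ``at least one'' in place of ``exactly one''. All our results apply to both bond and site percolation.

If $\Gamma$ has more than one end then $p_u(\Gamma)=1$. In 1996 Benjamini and Schramm \cite{BS} asked about the converse.

\begin{qn}[Benjamini--Schramm]\label{bs}
Which general conditions guarantee that $p_u<1$? In particular, is it enough to have one end?
\end{qn}

One end is enough for amenable groups: here $p_u=p_c$ by \cite{BK}, \cite{GKN}, and $p_c<1$ by \cite{DGRSY}. Babson and Benjamini \cite{BB} proved that it is enough for finitely presented groups. The inequality $p_u<1$ is also known for products \cite{HPS}, for Kazhdan groups and wreath products \cite{LS}, and for non-amenable groups generated by two commuting infinite finitely generated subgroups \cite{GT}. Lyons \cite{L} conjectured that one end always suffices. This was recently disproved by Huang and Tang \cite{HT}, whose example is a direct limit of groups with infinitely many ends.

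Some hypothesis on the relations of $G$ is therefore needed. We show that a group law can take the place of a finite presentation.

\begin{thm}\label{main}
Let $G$ be an infinite finitely generated group which satisfies a nontrivial group law and is not virtually cyclic. Then every Cayley graph of $G$ has $p_u<1$.
\end{thm}

A group with infinitely many ends contains a nonabelian free subgroup, and a group with two ends is virtually cyclic. So Theorem \ref{main} answers Question \ref{bs} completely for groups with a law: such a group has $p_u<1$ if and only if it has one end.

\begin{cor}\label{burnside}
Every Cayley graph of an infinite finitely generated group of finite exponent has $p_u<1$.
\end{cor}

We have not found Corollary \ref{burnside} in the literature even for the free Burnside groups of large odd exponent. These groups are non-amenable \cite{A2}, they are not finitely presented, and their nontrivial elements have finite centralizers \cite{A1}. For suitable composite exponents they are not Kazhdan groups either \cite{O}.

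The proof uses much less than a law. Let $c$ be a positive integer. We say that $(G,S)$ has \emph{short relations with exponent $c$} if the following holds for every $n\geq 2$. If $g$ and $h$ are the endpoints of two independent simple random walks of length $n$ from $1$, then with probability at least $n^{-c}$ there is a nontrivial reduced word $w$ in two letters, of length at most $n^c$, such that $w(g,h)=1$. The word $w$ may depend on $g$ and $h$.

Let $\rho$ be the spectral radius of the simple random walk on $\Gamma$. By Kesten's theorem \cite{K}, $G$ is non-amenable if and only if $\rho<1$.

\begin{thm}\label{short}
Suppose that $G$ is non-amenable and that $(G,S)$ has short relations with exponent $c$. Then $p_u(\Gamma)\leq 1-\delta$ for some $\delta>0$ which depends only on $|S|$, $\rho$ and $c$.
\end{thm}

This covers many groups without a law. One family consists of the non-amenable torsion groups in which the order of an element is bounded by a polynomial in its length, such as the Golod--Shafarevich groups constructed in \cite{Br}. Another example is the group in \cite{GGO} which contains a nonabelian free subgroup but satisfies a Burnside law with probability tending to $1$ along lazy random walks.

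The argument of \cite{BB} rests on the fact that minimal cutsets in a one-ended finitely presented group are coarsely connected. Groups with a law need not have this property, since Tim\'ar \cite{T} showed that it fails in the lamplighter group. Our substitute is the next result. It says that deleting $m$ vertices does not split the random walk, even if we only allow connections within a radius polynomial in $\log m$. We write $B(x,r)$ for the closed ball in $\Gamma$ with centre $x$ and radius $r$.

\begin{thm}\label{sep}
Let $(G,S)$ be as in Theorem \ref{short}, let $\kappa=4c+5$ and let $0<\epsilon<1$. There is $t_0=t_0(c,\rho,\epsilon)$ with the following property. Let $t\geq t_0$ be an integer, let $x\in G$, and let $D\subseteq G$ satisfy $|D|\leq e^t$. Then $B(x,t^\kappa)\setminus D$ has a connected component $C$ such that, with probability at least $1-\epsilon$, the simple random walk from $x$ lies in $C$ at both of the times $2t^2$ and $2t^2+1$.
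\end{thm}

The closest earlier statement we know is the theorem of Dru\c tu and Sapir \cite{DS} that the asymptotic cones of a group with a law have no cut points, unless the group is virtually cyclic. That theorem concerns paths avoiding a single ball, whereas we need to avoid a large set of arbitrary shape. Theorem \ref{short} is deduced by applying Theorem \ref{sep} at a sequence of growing scales. The hierarchy of rarer and rarer defects which we use for this is in the style of G\'acs \cite{G} and of Durand, Romashchenko and Shen \cite{DRS}. The idea of measuring a cluster by how often a random walk visits it is due to Lyons and Schramm \cite{LS}.

Polynomial length is probably not the optimal hypothesis, and our estimates do not answer the following.

\begin{qn}
Let $G$ be a finitely generated non-amenable group in which any two elements of length at most $n$ satisfy a nontrivial relation of length $e^{o(n)}$. Must $p_u<1$?
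\end{qn}

\section{Proofs}

Put $d=|S|$ and $v=d+1$, so that $|B(x,r)|\leq v^r$. We identify a set of vertices with the subgraph of $\Gamma$ which it induces. An \emph{$S$-word} is a finite sequence $u=s_1\cdots s_m$ of elements of $S$, and no cancellation is ever performed in it. Its length is $|u|=m$, its value in $G$ is $\bar u$, and $u^{-1}$ is the $S$-word $s_m^{-1}\cdots s_1^{-1}$. Subwords always consist of consecutive letters. A path $(z_0,\ldots,z_m)$ has \emph{label} $u$ if $z_i=z_{i-1}s_i$ for all $i$.

The number $\rho$ is the norm of the Markov operator of the simple random walk on $\ell^2(G)$. Hence if $u$ is a uniformly random $S$-word of length $m$ and $A\subseteq G$, then
\begin{equation}\label{kesten}
\mathbb P(\bar u\in A)\leq |A|\rho^m .
\end{equation}

\subsection{Proof of Theorem \ref{main}}

We deduce Theorem \ref{main} from Theorem \ref{short}. Suppose first that $G$ is amenable. For every $p$ there is almost surely at most one infinite cluster \cite{BK}, \cite{GKN}, so $p_u(\Gamma)=p_c(\Gamma)$. By \cite{DGRSY}, every Cayley graph of an infinite group which is not virtually cyclic has $p_c<1$. (In a graph of bounded degree the inequalities $p_c<1$ for bond and for site percolation are equivalent.)

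Now suppose that $G$ is non-amenable. Every free group of finite rank embeds in the free group of rank two, so $G$ satisfies a nontrivial law $w$ in two letters. Then $(G,S)$ has short relations with exponent $c$ as soon as $2^c$ is at least the length of $w$, and Theorem \ref{short} applies. $\square$

Corollary \ref{burnside} follows, because an infinite torsion group is not virtually cyclic.

\subsection{Proof of Theorem \ref{short}}

Here we assume Theorem \ref{sep}. We shall also use the indistinguishability theorem.

\begin{thm}[\cite{LS}, Theorem 3.3 and the comment following it]\label{indist}
Let $\omega$ be Bernoulli bond or site percolation on $\Gamma$ with $p>0$. Let $\mathcal A$ be a measurable set of pairs $(C,\omega)$, with $C\subseteq G$, which is invariant under the diagonal action of $G$. Then almost surely either $(C,\omega)\in\mathcal A$ for every infinite cluster $C$ of $\omega$, or $(C,\omega)\notin\mathcal A$ for every infinite cluster $C$ of $\omega$.
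\end{thm}

Apply Theorem \ref{sep} with $\epsilon=1/(d+2)$ and put $\alpha=2\kappa+1$. Choose an integer $r_0\geq 3$ such that $r_0^2\geq t_0$ and
\begin{equation}\label{rzero}
e^{r^2}\geq r^{2\alpha^2}v^{2r}, \qquad v^re^{-r^2}\leq e^{-r} \qquad \text{for all } r\geq r_0 .
\end{equation}
For $k\geq 0$ define
\[ r_{k+1}=r_k^\alpha,\qquad t_k=r_k^2,\qquad T_k=2t_k^2,\qquad L_k=t_k^\kappa . \]
Then $T_k+1\leq L_k$ and $L_k+r_k\leq r_{k+1}$. Put $\delta=d^{-1}\exp(-r_1^2)$, which depends only on $d$, $\rho$ and $c$. Fix $p\geq 1-\delta$.

We define random subsets $U_0,U_1,\ldots$ of $G$. For site percolation $U_0$ is the set of open vertices. For bond percolation it is the set of vertices all of whose edges are open. In both cases each component of $U_0$ lies in a single cluster. Then let
\[ U_{k+1}=\{x\in G \ | \ |B(x,L_k)\setminus U_k|\leq e^{t_k}\}. \]
By induction, the event $x\in U_k$ is determined by the percolation inside $B(x,r_k)$. The probability $q_k=\mathbb P(x\notin U_k)$ does not depend on $x$.

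\begin{lemma}\label{rare}
For every $k\geq0$ we have $q_k\leq\exp(-r_{k+1}^2)$ and $v^{L_k}q_k\leq \exp(-r_{k+1})$.
\end{lemma}

\textbf{Proof:} The first inequality implies the second by (\ref{rzero}), since $L_k\leq r_{k+1}$. The first holds for $k=0$ because $q_0\leq d(1-p)$. Assume that both hold for $k$, and put $M=r_{k+2}^2=r_k^{2\alpha^2}$.

If $x\notin U_{k+1}$ then $B(x,L_k)$ contains more than $e^{t_k}\geq Mv^{2r_k}$ vertices outside $U_k$. Choosing greedily, we find $M$ of them at pairwise distances greater than $2r_k$. For any fixed vertices $y_1,\ldots,y_M$ at such distances the balls $B(y_i,r_k)$ are disjoint, so the events $y_i\notin U_k$ are independent. Therefore
\[ q_{k+1}\leq (v^{L_k}q_k)^M\leq e^{-M}=\exp(-r_{k+2}^2). \quad\square \]

The sets $U_k$ need not be nested. Nevertheless their components are related.

\begin{lemma}\label{descend}
For each $k\geq 0$ there is a map $\phi_k$ from the set of components of $U_{k+1}$ to the set of components of $U_k$ with the following property. If $B(x,L_k)\subseteq U_k$, then $x\in U_{k+1}$ and $\phi_k$ sends the component of $x$ in $U_{k+1}$ to the component of $x$ in $U_k$.
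\end{lemma}

\textbf{Proof:} The percolation configuration is fixed in this proof. We write $P_x$ for the law of the simple random walk $(X_j)$ on $\Gamma$ started at $x$, and $T=T_k$.

Let $x\in U_{k+1}$ and apply Theorem \ref{sep} with $t=t_k$ and $D=B(x,L_k)\setminus U_k$. The resulting component of $B(x,L_k)\cap U_k$ lies in a component $C(x)$ of $U_k$, and
\[ P_x\big(X_T\in C(x) \text{ and } X_{T+1}\in C(x)\big)\geq 1-\epsilon . \]
Since $\epsilon<1/2$, this inequality determines $C(x)$.

Let $y\in U_{k+1}$ be a neighbour of $x$. The walk from $x$ moves first to $y$ with probability $1/d$, so
\[ P_x\big(X_{T+1}\in C(y)\big)\geq \frac1d P_y\big(X_T\in C(y)\big)\geq\frac{1-\epsilon}{d}>\epsilon . \]
It follows that $C(x)$ meets $C(y)$, and hence $C(x)=C(y)$. Thus $x\mapsto C(x)$ is constant on each component of $U_{k+1}$, and this defines $\phi_k$.

Finally suppose that $B(x,L_k)\subseteq U_k$. Then $x\in U_{k+1}$ by definition. The ball $B(x,L_k)$ is connected and contains $X_T$, so $C(x)$ is the component of $x$ in $U_k$. $\square$
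\medskip

Call a vertex $x$ \emph{safe} if $B(x,L_k)\subseteq U_k$ for every $k\geq 0$. By Lemma \ref{rare},
\[ \mathbb P(x\text{ is not safe})\leq\sum_{k\geq0}v^{L_k}q_k\leq\sum_{k\geq 0}e^{-r_{k+1}}\leq\frac14 . \]
So with probability at least $3/4$ there are infinitely many safe vertices. This event is $G$-invariant, and by ergodicity it has probability $1$.

Let $x$ and $y$ be safe, and choose $k$ with $y\in B(x,L_k)$. This ball is contained in $U_k$, so $x$ and $y$ lie in the same component of $U_k$. Applying $\phi_{k-1},\ldots,\phi_0$ in turn, we see from Lemma \ref{descend} that they lie in the same component of $U_0$, and therefore in the same cluster.

We have shown that almost surely exactly one cluster contains safe vertices, and that this cluster is infinite. Containing a safe vertex is a measurable $G$-invariant property of the pair $(C,\omega)$. By Theorem \ref{indist} every infinite cluster has this property. Hence the infinite cluster is unique, and $p_u(\Gamma)\leq 1-\delta$. $\square$

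\subsection{Proof of Theorem \ref{sep}: Reduction}

After a translation we may take $x=1$. We may also assume that $D$ is nonempty, since otherwise the whole ball will do. For the rest of the paper we fix the notation
\[ \ell=t^2,\qquad n=t^4,\qquad \Omega=B(1,t^\kappa)\setminus D,\qquad E=D^{-1}D,\qquad \theta=e^{2t}\rho^{\ell}. \]
Thus $1\in E=E^{-1}$ and $|E|\leq e^{2t}$. The quantity $\theta$ tends to $0$ faster than any exponential function of $t$. The phrase ``for large $t$'' will mean for all $t$ above a bound depending only on $c$, $\rho$ and $\epsilon$.

Let $u$ be an $S$-word of length $4\ell$, and let $(z_0,\ldots,z_{4\ell})$ be the path with label $u$ and midpoint $z_{2\ell}=1$. We call $u$ a \emph{crossing} if

C1. $z_j\in\Omega$ whenever $j\leq\ell$ or $j\geq3\ell$, and

C2. $z_0$ and $z_{4\ell}$ lie in different components of $\Omega$.

The path stays inside $B(1,t^\kappa)$, so C1 and C2 imply

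C3. $z_j\in D$ for some $j$ with $\ell<j<3\ell$.

The main step is the following.

\begin{prop}\label{cross}
For large $t$, a uniformly random $S$-word of length $4\ell$ is a crossing with probability at most $\epsilon/2$.
\end{prop}

Let us deduce Theorem \ref{sep}. Let $(X_j)$ and $(X'_j)$ be independent simple random walks from $1$. Since $S$ is symmetric, the label of the path
\[ (X_{2\ell},\ldots,X_1,1,X'_1,\ldots,X'_{2\ell}) \]
is a uniformly random $S$-word of length $4\ell$. By (\ref{kesten}), condition C1 fails with probability at most $2(\ell+1)\theta$. If C1 holds and the label is not a crossing, then $X_{2\ell}$ and $X'_{2\ell}$ lie in the same component of $\Omega$. Letting $C$ range over the components of $\Omega$, we obtain
\[ \max_C\mathbb P(X_{2\ell}\in C)\ \geq\ \sum_C\mathbb P(X_{2\ell}\in C)^2\ \geq\ 1-\frac\epsilon2-2(\ell+1)\theta . \]
Let $C$ attain the maximum. If $X_{2\ell}\in C$, then $X_{2\ell+1}\in C\cup D$, and $\mathbb P(X_{2\ell+1}\in D)\leq\theta$. For large $t$ we have $(2\ell+3)\theta\leq\epsilon/2$, so $C$ is the required component. It remains to prove Proposition \ref{cross}.

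\subsection{Proof of Proposition \ref{cross}}

Suppose that a random $S$-word of length $4\ell$ is a crossing with probability greater than $\epsilon/2$. We will construct a closed path which contains the path of a crossing and otherwise stays in $\Omega$. This will contradict C2. The construction has three steps.

\subsubsection{Step 1: a long path between points of $D$.}

Let $a$ and $b$ be independent uniformly random $S$-words of length $n$. Each of the twelve reduced words of length two in two letters gives, on substituting $a$ and $b$, an $S$-word of length $2n$:
\[ aa,\quad ab,\quad ab^{-1},\quad a^{-1}a^{-1},\quad a^{-1}b,\quad \ldots \]
By a \emph{piece} of $(a,b)$ we mean a subword of one of these twelve words, in a specified position, whose length is between $\ell$ and $n$. There are at most $48n^2$ such positions.

The piece in any given position is a uniformly random $S$-word of its length, because it uses each letter of $a$ and of $b$ at most once. For example, a piece of $aa$ which meets both halves consists of a suffix and a prefix of $a$, and these do not overlap since their total length is at most $n$.

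Call the pair $(a,b)$ \emph{good} if it satisfies the following conditions.

G1. There is a nontrivial reduced word $w$ of length at most $n^c$ with $w(\bar a,\bar b)=1$.

G2. No piece has its value in $E$.

G3. Every piece of length $n$ contains a crossing as a subword disjoint from its first $\ell$ letters.

By hypothesis G1 holds with probability at least $n^{-c}$. By (\ref{kesten}), G2 fails with probability at most $48n^2\theta$. After its first $\ell$ letters, a piece of length $n$ contains $\lfloor (t^2-1)/4\rfloor$ disjoint blocks of length $4\ell$, and these are independent and uniformly distributed. So G3 fails with probability at most
\[ 48n^2(1-\epsilon/2)^{\lfloor (t^2-1)/4\rfloor}. \]
Both failure probabilities decay faster than any power of $t$. Therefore, for large $t$,
\begin{equation}\label{good}
\mathbb P\big((a,b)\text{ is good}\big)\geq \tfrac12 n^{-c}.
\end{equation}

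For each good pair we make the following choices once and for all. Take $w$ as in G1, and let $W$ be the $S$-word obtained by substituting $a$ and $b$ in $w$. Then $n\leq|W|\leq n^{c+1}$ and $\overline W=1\in E$. Among the subwords of $W$ which have length at least $\ell$ and value in $E$, choose a shortest one and call it $V=V(a,b)$.

Since $w$ is reduced, every subword of $W$ of length between $\ell$ and $n$ is a piece. So G2, G3 and the choice of $V$ give the following properties.

V1. We have $n<|V|\leq n^{c+1}$ and $\overline V\in E$.

V2. No proper subword of $V$ of length at least $\ell$ has its value in $E$.

V3. For some $i$ with $\ell\leq i\leq n-4\ell$, the letters of $V$ in positions $i+1,\ldots,i+4\ell$ form a crossing.

V4. Every prefix of $V$ of length between $\ell$ and $n$ is a piece of $(a,b)$.

\subsubsection{Step 2: a second path with the same ends.}

\begin{lemma}\label{two}
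For large $t$ there are good pairs $(a,b)$ and $(a',b')$ such that $V=V(a,b)$ and $V'=V(a',b')$ have the same value, and
\begin{equation}\label{apart}
\bar u^{-1}\overline{u'}\notin E
\end{equation}
for every piece $u$ of $(a,b)$ and every prefix $u'$ of $V'$, including the empty one.
\end{lemma}

\textbf{Proof:} Choose $(a,b)$ and $(a',b')$ independently and uniformly at random. By V1, (\ref{good}) and the Cauchy--Schwarz inequality, the probability that both pairs are good and $\overline V=\overline{V'}$ is
\[ \sum_{g\in E}\mathbb P\big((a,b)\text{ is good and }\overline V=g\big)^2\ \geq\ \frac{n^{-2c}}{4|E|}\ \geq\ \tfrac14 n^{-2c}e^{-2t}. \]

Now condition on a good pair $(a',b')$. The word $V'$ has at most $2n^{c+1}$ prefixes $u'$. For each of them, and for each position of a piece $u$ of $(a,b)$, condition (\ref{apart}) fails only if $\bar u\in\overline{u'}E$. By (\ref{kesten}) this has probability at most $\theta$. So the probability that $(a',b')$ is good and (\ref{apart}) fails for some $u$ and $u'$ is at most $96n^{c+3}\theta$.

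For large $t$ we have $96n^{c+3}\theta<\frac14n^{-2c}e^{-2t}$, and the lemma follows. $\square$

\subsubsection{Step 3: the contradiction.}

Take $V$ and $V'$ from Lemma \ref{two}, put $m=|V|$, and let $i$ be as in V3. Let $\gamma=(\gamma_0,\ldots,\gamma_m)$ be the path with label $V$ and $\gamma_{i+2\ell}=1$. Let $\gamma'$ be the path with label $V'$ which starts at $\gamma_0$. It ends at $\gamma_m$, because $\overline V=\overline{V'}$. By V1 both paths lie within distance $2n^{c+1}=2t^{4c+4}\leq t^\kappa$ of $1$.

The subpath $(\gamma_i,\ldots,\gamma_{i+4\ell})$ is the path of a crossing. By C3 there is an index $j$ with
\[ \gamma_j\in D,\qquad i+\ell<j<i+3\ell . \]
In particular $\ell<j<n<m$.

Suppose that $\gamma_k\in D$ for some $k$ with $k\leq i$ or $k\geq i+4\ell$. The part of $\gamma$ between the indices $j$ and $k$ has length greater than $\ell$, and the value of its label lies in $D^{-1}D=E$. This label is a proper subword of $V$, since $0<j<m$. This is impossible by V2. Hence $\gamma_k\in\Omega$ for all such $k$.

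Suppose next that some vertex $y$ of $\gamma'$ lies in $D$. Write $y=\gamma_0\overline{u'}$ and $\gamma_j=\gamma_0\bar u$, where $u'$ is a prefix of $V'$ and $u$ is the prefix of $V$ of length $j$. Then $u$ is a piece of $(a,b)$ by V4, and $\bar u^{-1}\overline{u'}=\gamma_j^{-1}y\in E$. This is impossible by (\ref{apart}). Hence $\gamma'$ lies in $\Omega$.

Now start at $\gamma_i$, follow $\gamma$ backwards to $\gamma_0$, follow $\gamma'$ to $\gamma_m$, and follow $\gamma$ backwards to $\gamma_{i+4\ell}$. This path lies in $\Omega$ and joins the two ends of a crossing, contrary to C2. This proves Proposition \ref{cross}, and with it Theorems \ref{sep}, \ref{short} and \ref{main}. $\square$

\begin{thebibliography}{99}

\bibitem{A1} S. I. Adian, \emph{The Burnside problem and identities in groups}, Springer, 1979.

\bibitem{A2} S. I. Adian, Random walks on free periodic groups, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982), 1139--1149.

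\bibitem{BB} E. Babson, I. Benjamini, Cut sets and normed cohomology with applications to percolation, Proc. Amer. Math. Soc. 127 (1999), 589--597.

\bibitem{BS} I. Benjamini, O. Schramm, Percolation beyond $\mathbb Z^d$, many questions and a few answers, Electron. Comm. Probab. 1 (1996), 71--82.

\bibitem{Br} H. Bradford, Quantifying lawlessness in finitely generated groups, arXiv:2112.08875.

\bibitem{BK} R. M. Burton, M. Keane, Density and uniqueness in percolation, Comm. Math. Phys. 121 (1989), 501--505.

\bibitem{DS} C. Dru\c tu, M. Sapir, Tree-graded spaces and asymptotic cones of groups, Topology 44 (2005), 959--1058.

\bibitem{DGRSY} H. Duminil-Copin, S. Goswami, A. Raoufi, F. Severo, A. Yadin, Existence of phase transition for percolation using the Gaussian free field, Duke Math. J. 169 (2020), 3539--3563.

\bibitem{DRS} B. Durand, A. Romashchenko, A. Shen, Fixed-point tile sets and their applications, J. Comput. System Sci. 78 (2012), 731--764.

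\bibitem{GT} D. Gaboriau, R. Tucker-Drob, Approximations of standard equivalence relations and Bernoulli percolation at $p_u$, C. R. Math. Acad. Sci. Paris 354 (2016), 1114--1118.

\bibitem{G} P. G\'acs, Reliable computation with cellular automata, J. Comput. System Sci. 32 (1986), 15--78.

\bibitem{GKN} A. Gandolfi, M. Keane, C. M. Newman, Uniqueness of the infinite component in a random graph with applications to percolation and spin glasses, Probab. Theory Related Fields 92 (1992), 511--527.

\bibitem{GGO} G. Goffer, B. Greenfeld, A. Yu. Olshanskii, Asymptotic Burnside laws, arXiv:2409.09630.

\bibitem{HPS} O. H\"aggstr\"om, Y. Peres, R. H. Schonmann, Percolation on transitive graphs as a coalescent process: relentless merging followed by simultaneous uniqueness, in \emph{Perplexing problems in probability}, Birkh\"auser, 1999, 69--90.

\bibitem{HT} L.-J. Huang, P. Tang, One-ended Cayley graphs with uniqueness threshold one, arXiv:2612.29180.

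\bibitem{K} H. Kesten, Full Banach mean values on countable groups, Math. Scand. 7 (1959), 146--156.

\bibitem{L} R. Lyons, Phase transitions on nonamenable graphs, J. Math. Phys. 41 (2000), 1099--1126.

\bibitem{LS} R. Lyons, O. Schramm, Indistinguishability of percolation clusters, Ann. Probab. 27 (1999), 1809--1836.

\bibitem{O} D. Osajda, Group cubization, Duke Math. J. 167 (2018), 1049--1055.

\bibitem{T} \'A. Tim\'ar, Cutsets in infinite graphs, Combin. Probab. Comput. 16 (2007), 159--166.

\end{thebibliography}

\end{document}
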